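\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\T{{\mathbb{C}^*}}
\def\OOO{{\mathcal O}}
\def\FFF{{\mathcal F}}

\begin{document}

\title[Hirzebruch and Molien via hyperplane sections]
{Hirzebruch classes of quotient singularities via hyperplane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Donten-Bury and Weber which identifies
the equivariant Hirzebruch class of $\C^n/G$, for any finite matrix group $G$,
with the extended Molien series of $G$. The proof is an induction on general
hyperplane sections. It needs neither mixed Hodge modules, nor the Du Bois
complex, nor a fixed point formula. The only fact about the singularities of a
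quotient that enters is the topological isomorphism
$H^*(Y/G;\Q)\simeq H^*(Y;\Q)^G$.
\end{abstract}
\maketitle

\section{Introduction}

A quotient singularity $X=\C^n/G$ has invariants of two kinds. Some are read
from a resolution of $X$, others from the representation of the finite group
$G$. Comparing them is the theme of the McKay correspondence. One such
comparison was found by Donten-Bury and Weber \cite[Theorem 1]{DBW}. On the
geometric side stands the {\it Hirzebruch class} $td_y$. It was introduced for
manifolds in \cite{Hir}, extended to singular varieties by Brasselet,
Sch\"urmann and Yokura \cite{BSY}, and made equivariant by Weber \cite{We}. On
the algebraic side stands the {\it extended Molien series}, which counts
invariant polynomial differential forms. The theorem says that for the scalar
action of $\T$ the two agree, up to an Euler class and a change of variables.

The difficulty is that $td_y(X)$ is determined by cutting $X$ into pieces and
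resolving them, a process which does not see the covering $\C^n\to X$. We know
of two earlier ways to bring the covering back. The proof in \cite{DBW} applies
the formula of Cappell, Maxim, Sch\"urmann and Shaneson for global quotients
\cite[Theorem 5.1]{CMSS}. That formula rests on equivariant mixed Hodge modules
and on the singular Lefschetz-Riemann-Roch theorem of \cite{BFQ,Moo}.
Alternatively, one can express $td_y$ through the Du Bois complex, as in
\cite{BSY}, and quote the theorem that for a quotient this complex is given by
the invariant forms \cite[Th\'eor\`eme 5.3]{DB}; see also \cite{SVV,Kim}. In
both cases the passage to invariant forms is done inside the quoted theorem.
\smallskip

Here we make this passage directly. Let $Y$ be a smooth projective $G$-variety
with a finite invariant map to $\P^r$. The Hirzebruch class of $Y/G$ and the
Riemann-Roch class of the invariant forms are two elements of $H^*(\P^r)[y]$.
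Cutting by a general hyperplane multiplies both by the same factor, so by
induction they differ by a multiple of the class of a point. The multiple is
zero because $H^*(Y/G;\Q)=H^*(Y;\Q)^G$. The local equivariant statement
follows, since the approximations of the Borel construction of $\C^n$ are open
subsets of projective spaces.

Recovering a characteristic class from the genera of sections is an old idea.
It goes back to Hirzebruch's virtual genera \cite{Hir} and to Thom's
construction of $L$-classes, which Zagier applied to orbit spaces \cite{Za}. A
parametrized Todd class of projective quotients was studied by Moonen
\cite{Moo} and identified with $td_y$ in \cite{CMSS}. The closest model for our
induction is the work of Aluffi \cite[\S2]{Al}, who characterizes
Chern-Schwartz-MacPherson classes in $\P^r$ by their degree and their behaviour
under hyperplane sections. Banagl and Wrazidlo prove a general uniqueness
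theorem of this type \cite{BW}, and Feh\'er computes motivic Chern classes of
projective cones from a hyperplane section and the $\chi_y$-genus
\cite[\S3]{Fe}. What we add is the observation that this method suffices for
the whole equivariant class of $\C^n/G$.

\bigskip

The paper is arranged as follows:
\begin{itemize}
\item Section \ref{main} recalls the definitions and states the theorem of
Donten-Bury and Weber, Theorem \ref{th1}.\medskip
\item Section \ref{sections} contains the proof. The induction is Proposition
\ref{class}.\medskip
\item Section \ref{example} illustrates the method on the singularity $A_1$,
and Section \ref{final} compares it with the earlier arguments.
\end{itemize}

\section{The main result}\label{main}

Varieties are complex, reduced and quasiprojective; they may be reducible or
empty. Cohomology has coefficients in the field $\Q(y)$ unless other
coefficients are shown. For a smooth variety $P$ and $\FFF\in K(P)[y]$ set
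$$\tau(\FFF)=td(P)\,ch(\FFF)\,,\qquad
\Omega^y_P=\sum_p[\Omega^p_P]\,y^p\,,\qquad td_y(P)=\tau(\Omega^y_P)\,.$$
By \cite{BSY}, every morphism $u:Z\to P$ from a variety to a smooth variety has
an (unnormalized) Hirzebruch class $td_y(Z\to P)\in H^*(P)$, such that
\begin{itemize}
\item[(H1)] $td_y(Z\to P)=td_y(W\to P)+td_y(Z\setminus W\to P)$ for $W$ closed
in $Z$,
\item[(H2)] $td_y(Z\to P)=u_*td_y(Z)$ if $Z$ is smooth and $u$ is proper.
\end{itemize}
These two properties characterize the class, and we use nothing else about its
construction.

For a $\T$-variety $Z$ and $m\geq1$ let
$$Z_m=\big((\C^{m+1}\setminus\{0\})\times Z\big)/\T\longrightarrow\P^m\,,$$
where the action is diagonal. If $M$ is a representation of $\T$ with weights
$w_1,\dots,w_N$, then $M_m$ is the total space of $\bigoplus\OOO(w_i)$. Thus
$H^*(M_m)=\Q(y)[t]/(t^{m+1})$ with $t=c_1(\OOO(1))$. The Euler class of $M$ is
$eu(M,0)=\prod_i(w_it)$. For an invariant subvariety $X\subset M$ the
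equivariant Hirzebruch class is the power series in $t$ determined by
\begin{equation}\label{def}
td_y^\T(X\hookrightarrow M)\equiv
td_y(\P^m)^{-1}\,td_y(X_m\hookrightarrow M_m)\pmod{t^{m+1}}
\end{equation}
for all $m$, see \cite[Def.~7.1]{We}. The inverse exists because the constant
term of $td_y(\P^m)$ is $(1+y)^m$.
\smallskip

Now let $V=\C^n$ and let $G\subset GL(V)$ be a finite group. Its extended
Molien series is\footnote{The second equality is recalled in the Appendix. In
the arXiv text of \cite{DBW} the sum of dimensions carries a superfluous factor
$1/|G|$; the determinant formula used there is the one above.}
\begin{equation}\label{molien}
Mol(v,T)=\sum_{k,p}\dim(Sym^kV^*\otimes\Lambda^pV^*)^G\,v^pT^k
=\frac1{|G|}\sum_{g\in G}\frac{\det(1+vg)}{\det(1-Tg)}\,.
\end{equation}
Scalar multiplication on $V$ induces an action of $\T$ on $X=V/G$.

\begin{theorem}[Donten-Bury and Weber]\label{th1}
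For every finite group $G\subset GL_n(\C)$ and every equivariant closed
embedding of $X=\C^n/G$ in a representation $M$ of $\T$,
$$td_y^\T(X\hookrightarrow M)=eu(M,0)\,Mol(yT,T)\,,\qquad
\text{where }T=e^{-t}.$$
\end{theorem}

The group may contain reflections and may fix nonzero vectors.

\section{Hyperplane sections}\label{sections}

We first record some formal consequences of (H1) and (H2). Consider the
Grothendieck group of varieties over $P$, whose relations are
$[Z]=[W]+[Z\setminus W]$ for $W$ closed in $Z$. By Hironaka's theorem and
induction on dimension, every class in it can be written as
\begin{equation}\label{decomp}
[Z\to P]=\sum_i n_i\,[Z_i\to P]\,,\qquad n_i\in\Z\,,
\end{equation}
with $Z_i$ smooth and proper over $P$. So an identity which is additive in $Z$
may be checked in the situation of (H2). In particular $td_y(Z\to P)$ commutes
with push-forward along proper maps $P\to P'$ and with restriction to open
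subsets of $P$. The same is true of $\tau$: for push-forward this is the
Grothendieck-Riemann-Roch theorem $u_*\tau=\tau u_!$ for proper maps of smooth
varieties \cite[Theorem 15.2]{Fu}.

If $G$ acts on $Y$ and $f:Y\to P$ is finite and $G$-invariant, we write
$f^G_*\FFF=(f_*\FFF)^G$ for a coherent $G$-sheaf $\FFF$. This functor is exact
and commutes with tensoring by vector bundles on $P$. Moreover
$H^q(P,f_*^G\FFF)=H^q(Y,\FFF)^G$.

\subsection{The $\chi_y$-genus of a quotient}

By Deligne \cite{De}, see also \cite[Ch.~5]{PS}, the groups $H^i_c(Z;\Q)$ carry
mixed Hodge structures. These are functorial for proper maps and compatible
with the long exact sequence of a closed subvariety. For $Z$ smooth and
projective there is a natural isomorphism
$Gr_F^pH^{p+q}(Z;\C)\simeq H^q(Z,\Omega^p_Z)$. It follows that for any
$Z\to\P^r$
\begin{equation}\label{degree}
\int_{\P^r}td_y(Z\to\P^r)=\chi_y(Z):=
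\sum_{i,p}(-1)^i\dim Gr^p_FH^i_c(Z;\C)\,(-y)^p\,.
\end{equation}
Indeed, both sides are additive, and for $Z$ smooth and projective this is the
Hirzebruch-Riemann-Roch formula. The next statement is well known.

\begin{proposition}\label{genus}
If a finite group $G$ acts on a smooth projective variety $Y$, then
$$\chi_y(Y/G)=\sum_{p,q}(-1)^q\dim H^q(Y,\Omega^p_Y)^G\,y^p\,.$$
\end{proposition}

\begin{proof}
The pull-back $H^i(Y/G;\Q)\to H^i(Y;\Q)^G$ is bijective by the transfer theorem
\cite[Ch.~III]{Br}. It is a morphism of mixed Hodge structures, hence an
isomorphism of them. Therefore
$Gr^p_FH^{p+q}(Y/G;\C)\simeq H^q(Y,\Omega_Y^p)^G$.
\end{proof}

\subsection{The Hirzebruch class of a quotient}

\begin{proposition}\label{class}
Let a finite group $G$ act on a smooth projective variety $Y$, and let
$f:Y\to\P^r$, $r\geq1$, be a finite $G$-invariant morphism. Then
$$td_y(Y/G\to\P^r)=\tau(f^G_*\Omega^y_Y)\,.$$
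\end{proposition}

\begin{proof}
Let $\delta(Y)\in H^*(\P^r)=\Q(y)[h]/(h^{r+1})$ be the left side minus the
right side, where $h$ is the hyperplane class. We show that $\delta(Y)=0$ by
induction on $\dim Y$, starting from $Y=\emptyset$.

Write $[Y/G\to\P^r]=\sum n_i[Z_i\to\P^r]$ as in (\ref{decomp}). Choose a
general hyperplane, and denote by $Z'$ its preimage in a variety $Z$ over
$\P^r$. Let $Z$ be $Y$ or one of the $Z_i$. By Bertini's theorem
\cite[III.10.9]{Ha}, the equation of the hyperplane cuts out a smooth, possibly
empty, divisor $Z'\subset Z$. We have the exact sequences
\begin{equation}\label{seq}
\begin{gathered}
0\to\Omega^p_Z(-1)\to\Omega^p_Z\to\Omega^p_Z|_{Z'}\to0\,,\\
0\to\Omega^{p-1}_{Z'}(-1)\to\Omega^p_Z|_{Z'}\to\Omega^p_{Z'}\to0\,,
\end{gathered}
\end{equation}
where $\OOO(-1)$ is pulled back from $\P^r$. We use them twice.

First take $Z=Z_i$. Push (\ref{seq}) forward to $K(\P^r)$, apply $\tau$,
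multiply by $y^p$ and sum over $p$. By Grothendieck-Riemann-Roch and (H2),
$$(1-e^{-h})\,td_y(Z_i\to\P^r)=(1+ye^{-h})\,td_y(Z_i'\to\P^r)\,.$$
Taking the preimage of a fixed hyperplane respects the relations of the
Grothendieck group, so $[(Y/G)'\to\P^r]=\sum n_i[Z_i'\to\P^r]$. Also
$(Y/G)'=Y'/G$, because taking invariants is exact. Hence
\begin{equation}\label{cut1}
(1-e^{-h})\,td_y(Y/G\to\P^r)=(1+ye^{-h})\,td_y(Y'/G\to\P^r)\,.
\end{equation}

Next take $Z=Y$. The sequences (\ref{seq}) are now $G$-equivariant, since the
equation of $Y'$ comes from $\P^r$. Applying the exact functor $f_*^G$ and then
$\tau$, we get
\begin{equation}\label{cut2}
(1-e^{-h})\,\tau(f^G_*\Omega^y_Y)=(1+ye^{-h})\,\tau(f^G_*\Omega^y_{Y'})\,.
\end{equation}

Subtract (\ref{cut2}) from (\ref{cut1}). By induction $\delta(Y')=0$, so
$(1-e^{-h})\,\delta(Y)=0$. As $1-e^{-h}$ is $h$ times a unit, $\delta(Y)$ is a
multiple of $h^r$. By (\ref{degree}) and Hirzebruch-Riemann-Roch on $\P^r$ the
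coefficient is
$$\int_{\P^r}\delta(Y)=\chi_y(Y/G)-
\sum_{p,q}(-1)^q\dim H^q(Y,\Omega^p_Y)^G\,y^p\,,$$
which is zero by Proposition \ref{genus}.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

Choose coordinates $x_1,\dots,x_N$ on $M$ which diagonalize the action. The
finite map $V\to X\hookrightarrow M$ is given by invariant polynomials
$s_1,\dots,s_N$, homogeneous of degrees $w_1,\dots,w_N$. We may assume that all
$w_i>0$. Indeed, $s_i$ is constant when $w_i\leq0$, so $X$ lies in an invariant
translate of the subspace of positive weights. Pushing forward from this
translate to $M$ multiplies both sides of the theorem by
$\prod_{w_i\leq0}(w_it)$.

Fix $m\geq 1$ and let $s:V_m\to M_m$ be the induced finite map. It factors
through $V_m/G=X_m$. We claim that
\begin{equation}\label{borel}
td_y(X_m\hookrightarrow M_m)=\tau(s^G_*\Omega^y_{V_m})\,.
\end{equation}
Let $Y=\P(\C^{m+1}\oplus V)$, with $G$ acting on the second summand. Then $V_m$
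is the open set of points $[a:z]\in Y$ with $a\neq0$. Take a positive common
multiple $d$ of the weights and define $f:Y\to\P^{m+N}$ by
$$f[a:z]=[a_0^d:\dots:a_m^d:s_1(z)^{d/w_1}:\dots:s_N(z)^{d/w_N}]\,.$$
The $s_i$ vanish simultaneously only at $z=0$, so $f$ is a morphism. It is
$G$-invariant, and it is finite because $f^*\OOO(1)=\OOO(d)$ is ample. Let
$U\subset\P^{m+N}$ be the open set where the first $m+1$ coordinates do not all
vanish. Then $f^{-1}(U)=V_m$ and $f|_{V_m}=\phi\circ s$, where
$$\phi:M_m\to U\,,\qquad
\phi[a,x]=[a_0^d:\dots:a_m^d:x_1^{d/w_1}:\dots:x_N^{d/w_N}]\,.$$
In each chart $a_j=1$ the map $\phi$ raises the coordinates to positive powers,
so it is finite and surjective. Proposition \ref{class}, restricted to $U$,
says that the two sides of (\ref{borel}) have the same image under $\phi_*$.
Now $U$ is a vector bundle over $\P^m$, so $1,h,\dots,h^m$ is a basis of
$H^*(U)$. Since $\phi^*h=d\cdot t$, the projection formula gives
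$\phi_*(t^k)=\deg(\phi)\,d^{-k}h^k$. Thus $\phi_*$ is injective, and
(\ref{borel}) follows.
\smallskip

It remains to evaluate the right side of (\ref{borel}). This is the standard
passage from Chern characters to Hilbert series. A finitely generated graded
$\C[M]$-module $A$ defines a coherent sheaf $\widetilde A$ on $M_m$. Its
sections over $\{a_j\neq0\}$ are the elements of degree zero in
$\C[a_0,\dots,a_m,a_j^{-1}]\otimes A$. With $Hilb_A(T)=\sum_k\dim(A_k)\,T^k$,
regarded as a rational function of $T=e^{-t}$, we have
\begin{equation}\label{hilb}
\tau(\widetilde A)\equiv td(\P^m)\,eu(M,0)\,Hilb_A(T)\pmod{t^{m+1}}\,.
\end{equation}
Both sides are additive in exact sequences. By Hilbert's syzygy theorem it is
therefore enough to take $A$ free on one generator, of degree $k$. In that case
$\widetilde A=\OOO(-k)$, and (\ref{hilb}) follows from
$$ch(\widetilde A)=T^k,\quad
td(M_m)=td(\P^m)\prod_i\frac{w_it}{1-T^{w_i}}\,,\quad
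Hilb_A(T)=\frac{T^k}{\prod_i(1-T^{w_i})}\,.$$

Let $A^p=(Sym^\bullet V^*\otimes\Lambda^pV^*)^G$ be the module of invariant
$p$-forms, graded by $\deg z_i=\deg dz_i=1$. It is finitely generated, as
$V\to M$ is finite, and by (\ref{molien})
$$\sum_p Hilb_{A^p}(T)\,y^p=Mol(yT,T)\,.$$
Over $\{a_j\neq0\}$ the bundle $V_m\to\P^m$ has fibre coordinates $z_i/a_j$
with relative differentials $dz_i/a_j$. Hence
$s_*^G\Omega^p_{V_m/\P^m}=\widetilde{A^p}$. The relative cotangent sequence
gives a $G$-stable filtration of $\Omega^k_{V_m}$ with quotients
$\Omega^{k-p}_{\P^m}\otimes\Omega^p_{V_m/\P^m}$. So by (\ref{hilb})
$$\tau(s^G_*\Omega^y_{V_m})
=ch(\Omega^y_{\P^m})\sum_p\tau(\widetilde{A^p})\,y^p
\equiv td_y(\P^m)\,eu(M,0)\,Mol(yT,T)\,.$$
Together with (\ref{borel}) and (\ref{def}) this proves the theorem modulo
$t^{m+1}$, and $m$ was arbitrary.\qed

\section{The singularity $A_1$}\label{example}

Let $G=\{\pm1\}$ act on $\C^2$, and let $Y=\P(\C\oplus\C^2)$. The map
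$$f[a:z_1:z_2]=[a^2:z_1^2:z_1z_2:z_2^2]$$
identifies $Y/G$ with a quadric cone $Q\subset\P^3$. Proposition \ref{genus}
gives $\chi_y(Q)=1-y+y^2$. The successive hyperplane sections of $Q$ are a
conic and two points, with $\chi_y$ equal to $1-y$ and $2$. By (\ref{cut1})
each cut multiplies the Hirzebruch class by
$$\frac{1-e^{-h}}{1+ye^{-h}}=\frac h{1+y}+\frac{(y-1)h^2}{2(1+y)^2}+\dots$$
The three genera thus give a triangular linear system for the class, with
solution
$$td_y(Q\hookrightarrow\P^3)=2(1+y)^2h+2(1-y^2)h^2+(1-y+y^2)h^3\,.$$
No resolution of the vertex was needed. For the affine cone
$X=\C^2/G\subset\C^3$, Theorem \ref{th1} gives
\begin{align*}
\frac{td_y^\T(X\hookrightarrow\C^3)}{eu(\C^3,0)}
&=\frac12\left(\frac{(1+yT)^2}{(1-T)^2}+\frac{(1-yT)^2}{(1+T)^2}\right)\\
&=(1+y)(1+yT^2)\frac{1+T^2}{(1-T^2)^2}-y\,,
\end{align*}
in agreement with the list of Du Val singularities in \cite{DBW}.

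\section{Final remarks}\label{final}

Like the proof in \cite{DBW}, ours takes the existence of $td_y^\T$ from
\cite{BSY,We}, which is needed even to state the theorem, and works with the
approximations $X_m$. The saving is in the identity (\ref{borel}). The earlier
routes obtain it from a Hodge theory of sheaves on the singular space, either
mixed Hodge modules or the Du Bois complex. Here it comes from Bertini's
theorem and the sequences (\ref{seq}). Riemann-Roch is applied only to smooth
varieties, and Hodge theory is used only for the numbers in (\ref{degree}) and
Proposition \ref{genus}. The fixed point sets of elements of $G$ and their
normal bundles never appear.

The theorems of \cite{CMSS} and \cite{DB} say more than Proposition
\ref{class}. They hold in the homology and in the derived category of $Y/G$
itself, while hyperplane sections detect only the image of a class in $\P^r$.
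We do not reprove these finer statements. Theorem \ref{th1} does not need them,
because the cohomology of $M_m$ is generated by one divisor class.

\section{Appendix: Molien's formula}

For completeness we recall the classical proof of the second equality in
(\ref{molien}). If $g\in G$ has eigenvalues $\lambda_1,\dots,\lambda_n$ on $V$,
then $g^{-1}$ has the same eigenvalues on $V^*$. In the monomial basis built
from an eigenbasis we find
$$\sum_{k,p}tr\big(g^{-1}\,|\,Sym^kV^*\otimes\Lambda^pV^*\big)\,v^pT^k
=\prod_{i=1}^n\frac{1+v\lambda_i}{1-T\lambda_i}
=\frac{\det(1+vg)}{\det(1-Tg)}\,.$$
Averaging over $G$ turns the traces into the dimensions of the invariant
subspaces.

\end{document}
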